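\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of Xu's theorem on isoparametric hypersurfaces in Randers spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Xu proved that every isoparametric hypersurface of a round sphere is tangent to a nonzero Killing field, and that navigation by a tangent Killing field neither creates nor destroys the isoparametric property. We deduce the second assertion from two short computations with the dual norm. The first was obtained from the classification of isoparametric hypersurfaces. We prove it by linear algebra on the Cartan--M\"unzner polynomial, together with the known restrictions on the multiplicities. Classification results are still quoted for five multiplicity types, which occur only in $S^7$, $S^{13}$, $S^{19}$ and $S^{31}$.
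\end{abstract}

\section{Introduction}

A nonconstant smooth function $f$ on a Riemannian manifold $(N,h)$ is \emph{isoparametric} if
\begin{equation}\label{iso}
|\nabla^h f|^2=a(f)\quad\mbox{and}\quad\Delta^h f=b(f)
\end{equation}
for a smooth $a$ and a continuous $b$. Its regular level sets are \emph{isoparametric hypersurfaces}. For the unit sphere, the basic theory is due to Cartan \cite{Ca1938} and M\"unzner \cite{Mu}. The classification is much harder. It says that every example is homogeneous or of OT-FKM type, and its proof is spread over \cite{Ca1939,OT,FKM,DN1985,CCJ,Im,Ch2011,Ch2013,Mi,Ch2020}.

He, Yin and Shen \cite{HYS} carried the notion over to Finsler geometry. Xu \cite{Xu} studied it on Randers spheres of constant flag curvature, which by \cite{BRS} arise from round spheres by navigation along Killing fields. His main theorem is the following. We make explicit that $W\neq0$, so that $F$ is not Riemannian. As usual, hypersurfaces are connected: a disconnected level set is treated one component at a time.

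\begin{theorem}[{\cite[Theorem 1.1]{Xu}}]\label{main}
Let $(S^n,h)$ be the unit sphere, $n\geq2$.
\begin{description}
\item{\rm (1)} Every isoparametric hypersurface $M$ of $(S^n,h)$ is tangent to a nonzero Killing field $W$ with $|W|<1$. For each such $W$, it is isoparametric for the Randers metric $F$ of constant flag curvature $1$ with navigation datum $(h,W)$.
\item{\rm (2)} Let $F$ be a Randers metric of constant flag curvature $1$ with navigation datum $(h,W)$. Every isoparametric hypersurface of $(S^n,F)$ tangent to $W$ is isoparametric for $(S^n,h)$.
\end{description}
\end{theorem}

There are two things to prove: a comparison between $h$ and $F$, and the existence of $W$.

Xu makes the comparison in adapted coordinates. More general comparisons, without the tangency condition, were later found by He, Dong and Yin \cite{HDY} using the Chern connection and shape operators, by Xu, Matveev, Yan and Zhang \cite{XMYZ} using the flow of a homothetic field, and by Chen \cite{Chen} using mean curvature and normal tubes. In the tangent case it is enough to differentiate the dual norm twice. Our computation is close to the one in \cite[Section 3.3]{HDY}, and we claim little novelty for it. A linear ordinary differential equation then gives the converse. No Finsler connection, geodesic or curvature enters.

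The existence of $W$ is the deeper point, and our main simplification lies there. The only earlier argument we know is Xu's, which goes through the whole classification. Let $g$ be the number of distinct principal curvatures and $m_1\leq m_2$ their multiplicities. For $g\leq3$ we write $W$ down. For $g=4$ and $m_2\geq2m_1-2$, we obtain it as the commutator of two symmetric matrices by computing a single Rayleigh quotient. In these cases our argument replaces the classification theorems of \cite{Ca1939,OT,CCJ,Im,Ch2011}. The restrictions on the multiplicities \cite{Mu,Ab,St}, on which the classification also rests, leave only
\begin{equation}\label{five}
(g;m_1,m_2)=(4;4,5),\ (4;6,9),\ (4;7,8),\ (6;1,1),\ (6;2,2).
\end{equation}
For these five types we have no direct construction, and we quote their classification, as Xu does. Thus Theorem \ref{main} is proved for all $n$, and without any classification of hypersurfaces when $n\notin\{7,13,19,31\}$. The lists of all admissible $W$ and of homogeneous hypersurfaces in \cite{Xu} go beyond Theorem \ref{main}. We neither use nor reprove them.

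Sections 2 and 3 contain the definitions and the results we quote. Section 4 compares the two metrics. Sections 5 and 6 construct the Killing field and finish the proof.

\section{Preliminaries}

\subsection{Finsler metric and dual norm}

For a Finsler metric $F$ and a tangent vector $y\neq0$, let $g^F_y$ be the inner product given by the fibrewise Hessian of $\frac12F^2$ at $y$. The \emph{dual norm} is $F^*(\xi)=\max\{\xi(y):F(y)\leq1\}$.

We use the standard fact that $\frac12F^2$ and $\frac12F^{*2}$ are Legendre transforms of each other \cite{Sh}. Explicitly, each covector $\xi\neq0$ equals $g^F_y(y,\cdot)$ for a unique $y\neq 0$. This $y$ is the first derivative of $\frac12F^{*2}$ at $\xi$, the inverse of $g_y^F$ is the second derivative, and $F(y)=F^*(\xi)$.

\subsection{Navigation and Randers spheres}

Let $h$ be a Riemannian metric with norm $|\cdot|$, and $W$ a vector field with $|W|<1$. The \emph{Randers metric with navigation datum $(h,W)$} is the Finsler metric $F$ whose unit balls are those of $h$ translated by $W$. Hence
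\begin{equation}\label{dual}
F^*(\xi)=|\xi|+\xi(W).
\end{equation}
By Bao, Robles and Shen \cite{BRS}, a Randers metric on $S^n$ has constant flag curvature $1$ exactly when $h$ has constant curvature $1$ and $W$ is a Killing field of $h$. On the unit sphere in $\mathbb R^{n+1}$, the Killing fields are the maps $x\mapsto Ax$ with $A$ skew-symmetric.

\section{Isoparametric functions and hypersurfaces}

\subsection{The Riemannian case}

We need the following structure theory of Cartan and M\"unzner. A textbook account is \cite[Chapter 3]{CR}.

\begin{theorem}[\cite{Ca1938,Mu}]\label{CM}
Let $M\subset S^n$ be a compact component of a regular level set of a function satisfying {\rm(\ref{iso})} near $M$. Then $M$ has $g\in\{1,2,3,4,6\}$ distinct principal curvatures, all constant. Their multiplicities alternate between two numbers $m_1\leq m_2$, which are equal if $g$ is odd, and $n-1=g(m_1+m_2)/2$. Moreover:
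\begin{description}
\item{\rm (1)} There is a homogeneous polynomial $P$ of degree $g$ on $\mathbb R^{n+1}$ with
\[
|\nabla P|^2=g^2|x|^{2g-2},\qquad \Delta P=\tfrac12g^2(m_2-m_1)|x|^{g-2}
\]
for the Euclidean gradient and Laplacian. The function $P|_{S^n}$ is isoparametric, and its regular level sets are $M$ and its parallel hypersurfaces.
\item{\rm (2)} The other level sets are the focal submanifolds $M_\pm=\{x\in S^n:P(x)=\pm1\}$, of codimensions $k_+=m_1+1$ and $k_-=m_2+1$ in $S^n$. The hypersurface $M$ is a tube around each of them.
\item{\rm (3)} If $\xi\in T_xS^n$ is a unit normal to $M_\pm$, then $P(x\cos t+\xi\sin t)=\pm\cos gt$, and this great circle is normal to the level sets at all of its points.
\item{\rm (4)} If $g=4$, the shape operator of $M_+$ for any unit normal has eigenvalues $1,-1,0$ with multiplicities $m_2,m_2,m_1$. For $M_-$, interchange $m_1$ and $m_2$.
\end{description}
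\end{theorem}

The next two results are used only in the last step of the proof. The first is topological.

\begin{theorem}[\cite{Mu,Ab,St}; see also \cite{Im}]\label{mult}
If $g=6$, then $m_1=m_2\in\{1,2\}$. If $g=4$, then either $m_2\geq2m_1-1$, or $(m_1,m_2)$ is one of $(2,2)$, $(3,4)$, $(4,5)$, $(6,9)$, $(7,8)$.
\end{theorem}

We call $M$ \emph{homogeneous} if it is an orbit of a closed subgroup of $SO(n+1)$. It is of \emph{OT-FKM type} if $\pm P=|x|^4-2\sum_{i=0}^m\langle Q_ix,x\rangle^2$, where $m\geq1$ and the $Q_i$ are symmetric matrices with $Q_iQ_j+Q_jQ_i=2\delta_{ij}I$.

\begin{theorem}[\cite{Ch2013,Ch2020,DN1985,Mi}]\label{exc}
In the five cases {\rm(\ref{five})}, $M$ is homogeneous or of OT-FKM type.
\end{theorem}

Qian and Tang \cite{QT} have recently given a shorter proof for the case $(6;2,2)$.

\subsection{The Finsler case}

Let $f$ be a nonconstant smooth function on $(S^n,F)$, and put $\mathcal U=\{df\neq0\}$. On $\mathcal U$, the \emph{nonlinear gradient} is defined by $g^F_{\nabla f}(\nabla f,\cdot)=df$. The \emph{nonlinear Laplacian} $\Delta f$ is the Laplacian of $f$ for the Riemannian metric $g^F_{\nabla f}$. We use the definition of \cite{Xu}.

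\begin{definition}
The function $f$ is \emph{transnormal} if $F(\nabla f)=a(f)$ on $\mathcal U$ for some function $a$. It is \emph{isoparametric} if also $\Delta f=b(f)$ on $\mathcal U$ for some $b$. The components of its level sets in $\mathcal U$ are then \emph{isoparametric hypersurfaces}.
\end{definition}

Since $f$ is a submersion on $\mathcal U$, the functions $a$ and $b$ are smooth on $f(\mathcal U)$. Each such hypersurface is compact, because the continuous function $F^*(df)$ is a positive constant on it.

\section{Navigation tangent to an isoparametric hypersurface}

Let $F$ have navigation datum $(h,W)$, where $W$ is a Killing field of the unit sphere. For a smooth function $f$, put $\mathbf n=\nabla^hf/|df|$ on $\mathcal U$. By (\ref{dual}), the first two derivatives of $F^*$ at $df$ are $\mathbf n+W$ and $(h^{-1}-\mathbf n\otimes\mathbf n)/|df|$. Therefore
\begin{gather}
F(\nabla f)=|df|+Wf,\qquad \nabla f=F(\nabla f)\,(\mathbf n+W),\label{grad}\\
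(g^F_{\nabla f})^{-1}=(\mathbf n+W)\otimes(\mathbf n+W)+\frac{F(\nabla f)}{|df|}\,(h^{-1}-\mathbf n\otimes\mathbf n).\label{metric}
\end{gather}

\begin{lemma}\label{same}
If $Wf=0$ on an open subset of $\mathcal U$, then $F(\nabla f)=|df|$ and $\Delta f=\Delta^hf$ there.
\end{lemma}

\begin{proof}
The first equality follows from (\ref{grad}). If $\mathbf n,e_2,\dots,e_n$ is an $h$-orthonormal basis, then $\mathbf n+W,e_2,\dots,e_n$ is $g^F_{\nabla f}$-orthonormal by (\ref{metric}). As $W$ lies in the span of the $e_i$, the two metrics have the same volume form, and so the same divergence. Thus
\[
\Delta f=\dv(\nabla^hf+|df|W)=\Delta^hf+W(|df|)+|df|\dv W.
\]
The last two terms vanish because the flow of $W$ preserves $h$ and $f$.
\end{proof}

\begin{lemma}\label{spread}
Let $f$ be transnormal for $F$, and $M$ a component of one of its level sets in $\mathcal U$. If $W$ is tangent to $M$, then $Wf=0$ near $M$.
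\end{lemma}

\begin{proof}
Put $u=Wf$. The flow of $W$ preserves $F^*$, and $\mathcal L_Wdf=du$. Applying $W$ to $F^*(df)=a(f)$ therefore gives
\[
(\mathbf n+W)u=a'(f)\,u.
\]
This is a linear homogeneous equation for $u$ along the integral curves of $\mathbf n+W$. These curves cross $M$ transversally, and $u=0$ on $M$.
\end{proof}

The two lemmas give the comparison.

\begin{theorem}\label{compare}
A hypersurface $M$ tangent to $W$ is isoparametric for $(S^n,h)$ if and only if it is isoparametric for $(S^n,F)$.
\end{theorem}

\begin{proof}
Suppose $M$ is isoparametric for $h$. The flow of $W$ preserves $M$, hence each parallel hypersurface, hence the function $P|_{S^n}$. By Lemma \ref{same}, this function is isoparametric for $F$.

Conversely, suppose $M$ is defined by an isoparametric function $f$ of $F$. By Lemmas \ref{spread} and \ref{same}, $f$ satisfies (\ref{iso}) near $M$. So $M$ is isoparametric for $h$ by Theorem \ref{CM}(1).
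\end{proof}

The Busemann--Hausdorff volume of $F$ equals the volume of $h$, because translating a ball does not change its volume. The same proof therefore applies if $\Delta f$ is defined as the divergence of $\nabla f$ for that volume, as in \cite{HDY}.

\section{Killing fields for at most three principal curvatures}

From now on, $M$ is an isoparametric hypersurface of the unit sphere and $P$ is its polynomial. If $g=1$, then $P$ is linear, and it is invariant under the rotations of a plane in its kernel. If $g=2$, then $P=\langle Bx,x\rangle$ with $B$ symmetric and $B^2=I$. Since $n+1\geq3$, some eigenspace of $B$ contains a plane, and the rotations of this plane preserve $P$.

For $g=3$ we imitate the classical formula for the inner derivations of a Jordan algebra. Define a commutative product on $\mathbb R^{n+1}$ by letting $\langle x\circ y,z\rangle$ be the symmetric trilinear form with $\langle x\circ x,x\rangle=P(x)$. Write $L_xy=x\circ y$ and $x^2=x\circ x=\frac13\nabla P(x)$. Theorem \ref{CM}(1) says that $|x^2|^2=|x|^4$ and $\tr L_x=0$. Taking the Hessian of the first identity gives
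\begin{equation}\label{cubic}
L_{x^2}+2L_x^2=|x|^2I+2xx^T.
\end{equation}
Consider the skew-symmetric matrices
\[
D(y,z)=[L_y,L_z]+2(yz^T-zy^T).
\]
The commutator of $L_x$ with (\ref{cubic}) gives $D(x,x^2)=0$. Also
\[
\langle D(y,z)u,v\rangle=\langle z\circ u,y\circ v\rangle-\langle y\circ u,z\circ v\rangle
+2\langle z,u\rangle\langle y,v\rangle-2\langle y,u\rangle\langle z,v\rangle
\]
is unchanged when $(y,z)$ and $(u,v)$ are interchanged. Hence $\langle D(y,z)x,x^2\rangle=0$ for all $x$, which means that the Killing field $D(y,z)$ preserves $P$.

These fields are not all zero. For a unit vector $x$ and an orthonormal basis $(e_j)$, the trace of (\ref{cubic}) gives $\tr L_x^2=(n+3)/2$, and so
\[
\sum_j\langle D(x,e_j)e_j,x\rangle=\tr L_{x^2}-\tr L_x^2+2n=\tfrac32(n-1)>0.
\]
We have proved the following.

\begin{theorem}\label{three}
If $g\leq3$, then $M$ is tangent to a nonzero Killing field.
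\end{theorem}

\section{Killing fields for four principal curvatures}

Let $g=4$. We look for \emph{symmetric} matrices $B$ such that the vector field $x\mapsto Bx$ is tangent to the cone $C=\{ry:r>0,\ y\in M_-\}$. The commutator of two of them is skew-symmetric and tangent to $C$. Its flow consists of rotations preserving $M_-$, and hence the tube $M$. So it suffices to find two such matrices that do not commute.

Quadratic forms on the focal submanifolds were studied by Solomon \cite{So}, and those vanishing on one of them also appear in \cite{Im,GT}. The operators $\Phi_\pm$ below are a variant of the triple product of Dorfmeister and Neher \cite{DN1983}. The minimization in Theorem \ref{four} is the device of Kempf and Ness \cite{KN}, in the elementary case of diagonal matrices.

Let $\mathcal S$ be the space of symmetric matrices of size $n+1$, with inner product $\langle A,B\rangle=\tr AB$. Write $B[x]=\langle Bx,x\rangle=\langle B,xx^T\rangle$. The quartics $G_\pm=\frac12(|x|^4\mp P)$ are nonnegative and vanish on the cones over $M_\pm$. Their Hessians are quadratic in $x$, so there are linear maps $\Phi_\pm:\mathcal S\to\mathcal S$ with
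\[
\Phi_\pm(xx^T)=\tfrac18\,\mathrm{Hess}\,G_\pm(x).
\]
They are self-adjoint, since
\begin{equation}\label{sym}
\langle\Phi_\pm(uu^T),vv^T\rangle=\tfrac1{16}\,\partial_u^2\partial_v^2G_\pm ,
\end{equation}
where $\partial_u$ is the derivative in the direction $u$. We have $G_++G_-=|x|^4$, and $\Delta G_+=8k_+|x|^2$ by Theorem \ref{CM}(1). Hence
\begin{equation}\label{sum}
\Phi_+B+\Phi_-B=B+\tfrac12(\tr B)I,\qquad\Phi_+I=k_+I.
\end{equation}
For $x\in M_\pm$, let $\pi_x$ be the orthogonal projection of $\mathbb R^{n+1}$ onto the normal space of $M_\pm$ in $T_xS^n$. Then
\begin{equation}\label{proj}
\Phi_\pm(xx^T)=\pi_x\qquad(x\in M_\pm).
\end{equation}
Indeed, the gradient of $G_\pm$ vanishes on the cone over $M_\pm$, so the Hessian annihilates $\mathbb Rx\oplus T_xM_\pm$. For a unit normal $\xi$, Theorem \ref{CM}(3) gives $G_\pm(x+t\xi)=4t^2$.

\begin{lemma}\label{tangent}
If $\Phi_+B=\lambda B$ with $\lambda\geq k_+$, then $x\mapsto Bx$ is tangent to $C$.
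\end{lemma}

\begin{proof}
Let $U$ be the unit normal bundle of $M_+$, with the measure $\mu$ given by the volume of $M_+$ and the round measure on the fibres. By Theorem \ref{CM}(3), the swap $(x,\xi)\mapsto(\xi,x)$ maps $U$ to itself. It also preserves $\mu$. To see this, note that by Theorem \ref{CM}(4) the normal exponential map $(x,\xi,t)\mapsto x\cos t+\xi\sin t$ has absolute Jacobian $|\sin t\cos t|^{m_1}|\cos2t|^{m_2}$. Both the map and this function are invariant under $(x,\xi,t)\mapsto(\xi,x,\frac\pi2-t)$, so the swap has absolute Jacobian $1$.

By (\ref{proj}), the mean of $B[\xi]$ on the fibre over $x$ is $\langle B,\pi_x\rangle/k_+=\lambda B[x]/k_+$. Hence
\[
\int_U(B[x]-B[\xi])^2\,d\mu=2\Big(1-\frac{\lambda}{k_+}\Big)\int_UB[x]^2\,d\mu\leq0,
\]
and $B[x]=B[\xi]$ on $U$. Now let $\eta$ be a unit normal to $M_-$ at $y$. By Theorem \ref{CM}(3), the vectors $x=(y+\eta)/\sqrt2$ and $\xi=(y-\eta)/\sqrt2$ form a pair in $U$. So $2\langle By,\eta\rangle=B[x]-B[\xi]=0$.
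\end{proof}

\begin{lemma}\label{rayleigh}
For $y\in M_-$, the matrix $Z=yy^T-\pi_y$ satisfies
\[
Z=\Phi_+(yy^T)-\tfrac12I\qquad\mbox{and}\qquad\langle\Phi_+Z,Z\rangle=\frac{k_-+3}{2}\,\langle Z,Z\rangle.
\]
\end{lemma}

\begin{proof}
The first identity follows from (\ref{sum}) and (\ref{proj}). By Theorem \ref{CM}(3), $G_-$ vanishes on the whole normal space at $y$, so $\langle\Phi_-\pi_y,\pi_y\rangle=0$ by (\ref{sym}). Together with (\ref{proj}), this gives $\langle\Phi_-Z,Z\rangle=-2k_-$. Since $\langle Z,Z\rangle=k_-+1$ and $\tr Z=1-k_-$, formula (\ref{sum}) yields
\[
\langle\Phi_+Z,Z\rangle=(k_-+1)+\tfrac12(k_--1)^2+2k_-=\tfrac12(k_-+3)(k_-+1).\qedhere
\]
\end{proof}

The quotient $(k_-+3)/2$ is at least $k_+$ exactly when $m_2\geq2m_1-2$.

\begin{theorem}\label{four}
If $g=4$ and $m_2\geq2m_1-2$, then $M$ is tangent to a nonzero Killing field.
\end{theorem}

\begin{proof}
Let $\mathcal E\subset\mathcal S$ be the sum of the eigenspaces of $\Phi_+$ with eigenvalue at least $k_+$. By Lemma \ref{tangent}, it suffices to show that the matrices in $\mathcal E$ do not all commute. Suppose they do, and choose orthonormal coordinates in which they are all diagonal.

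No linear hyperplane contains a nonempty open subset of $M_-$, since its unit normal would have zero shape operator, contrary to Theorem \ref{CM}(4). So some $z\in M_-$ has all coordinates nonzero.

Let $\mathcal E_0$ be the space of traceless matrices in $\mathcal E$. The function $B\mapsto|e^Bz|^2=\sum_ie^{2B_{ii}}z_i^2$ is proper on $\mathcal E_0$, so it has a minimum point $B_0$. Put $y=e^{B_0}z/|e^{B_0}z|$. As $C$ is a closed submanifold of $\mathbb R^{n+1}\setminus\{0\}$, Lemma \ref{tangent} gives $y\in M_-$. All coordinates of $y$ are nonzero, and differentiating at $B_0$ gives
\[
B[y]=0\qquad\mbox{for all }B\in\mathcal E_0.
\]

Let $Z=yy^T-\pi_y$. An eigenvector $B$ of $\Phi_+$ with eigenvalue $\lambda>k_+$ is orthogonal to $I$ by (\ref{sum}). It therefore lies in $\mathcal E_0$, and Lemma \ref{rayleigh} gives $\langle Z,B\rangle=\lambda B[y]=0$. Thus $Z$ has components only in eigenspaces with eigenvalue at most $k_+$. But $\langle\Phi_+Z,Z\rangle\geq k_+\langle Z,Z\rangle$ by the same lemma. Hence $\Phi_+Z=k_+Z$, so $Z$ lies in $\mathcal E$ and is diagonal.

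The eigenspace of $Z$ for the eigenvalue $1$ is the line $\mathbb Ry$, which must then be a coordinate axis. This is impossible, since no coordinate of $y$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{compare} gives (2) and the second sentence of (1). It remains to find a nonzero Killing field tangent to $M$, which can then be scaled so that $|W|<1$. By Theorem \ref{mult}, Theorems \ref{three} and \ref{four} provide one outside the cases (\ref{five}).

In those cases we use Theorem \ref{exc}. If $M$ is homogeneous, the Lie algebra of the acting group supplies the field. If $M$ is of OT-FKM type, take $W(x)=Q_0Q_1x$, as in \cite{FKM,Xu}. The functions $f_i=\langle Q_ix,x\rangle$ satisfy $Wf_0=2f_1$, $Wf_1=-2f_0$ and $Wf_i=0$ for $i\geq2$. Hence $WP=0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ab} U. Abresch, Isoparametric hypersurfaces with four or six distinct principal curvatures, Math. Ann. 264 (1983), 283--302.
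\bibitem{BRS} D. Bao, C. Robles and Z. Shen, Zermelo navigation on Riemannian manifolds, J. Differential Geom. 66 (2004), 377--435.
\bibitem{Ca1938} \'E. Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, Ann. Mat. Pura Appl. 17 (1938), 177--191.
\bibitem{Ca1939} \'E. Cartan, Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques, Math. Z. 45 (1939), 335--367.
\bibitem{CCJ} T. E. Cecil, Q.-S. Chi and G. R. Jensen, Isoparametric hypersurfaces with four principal curvatures, Ann. of Math. 166 (2007), 1--76.
\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.
\bibitem{Chen} Y. Chen, Hypersurface and foliation isoparametric transfer for generalized $(\alpha,\beta)$-metrics, arXiv:2610.40128.
\bibitem{Ch2011} Q.-S. Chi, Isoparametric hypersurfaces with four principal curvatures, II, Nagoya Math. J. 204 (2011), 1--18.
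\bibitem{Ch2013} Q.-S. Chi, Isoparametric hypersurfaces with four principal curvatures, III, J. Differential Geom. 94 (2013), 469--504.
\bibitem{Ch2020} Q.-S. Chi, Isoparametric hypersurfaces with four principal curvatures, IV, J. Differential Geom. 115 (2020), 225--301.
\bibitem{DN1983} J. Dorfmeister and E. Neher, An algebraic approach to isoparametric hypersurfaces in spheres I, T\^ohoku Math. J. 35 (1983), 187--224.
\bibitem{DN1985} J. Dorfmeister and E. Neher, Isoparametric hypersurfaces, case $g=6$, $m=1$, Comm. Algebra 13 (1985), 2299--2368.
\bibitem{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, Cliffordalgebren und neue isoparametrische Hyperfl\"achen, Math. Z. 177 (1981), 479--502.
\bibitem{GT} J. Ge and Z. Tang, Isoparametric polynomials and sums of squares, arXiv:1811.05587.
\bibitem{HDY} Q. He, P. Dong and S. Yin, Classifications of isoparametric hypersurfaces in Randers space forms, arXiv:1903.00330.
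\bibitem{HYS} Q. He, S. Yin and Y. Shen, Isoparametric hypersurfaces in Minkowski spaces, Differential Geom. Appl. 47 (2016), 133--158.
\bibitem{Im} S. Immervoll, On the classification of isoparametric hypersurfaces with four distinct principal curvatures in spheres, Ann. of Math. 168 (2008), 1011--1024.
\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem{Mi} R. Miyaoka, Isoparametric hypersurfaces with $(g,m)=(6,2)$, Ann. of Math. 177 (2013), 53--110; errata, 183 (2016), 1057--1071.
\bibitem{Mu} H. F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren I, II, Math. Ann. 251 (1980), 57--71; 256 (1981), 215--232.
\bibitem{OT} H. Ozeki and M. Takeuchi, On some types of isoparametric hypersurfaces in spheres I, II, T\^ohoku Math. J. 27 (1975), 515--559; 28 (1976), 7--55.
\bibitem{QT} C. Qian and Z. Tang, A concise proof of homogeneity of an isoparametric hypersurface with $(g,m)=(6,2)$, arXiv:2609.16658.
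\bibitem{Sh} Z. Shen, \emph{Lectures on Finsler Geometry}, World Scientific, 2001.
\bibitem{So} B. Solomon, Quartic isoparametric hypersurfaces and quadratic forms, Math. Ann. 293 (1992), 387--398.
\bibitem{St} S. Stolz, Multiplicities of Dupin hypersurfaces, Invent. Math. 138 (1999), 253--279.
\bibitem{Xu} M. Xu, Isoparameteric hypersurfaces in a Randers sphere of constant flag curvature, arXiv:1704.06798.
\bibitem{XMYZ} M. Xu, V. Matveev, K. Yan and S. Zhang, Some geometric correspondences for homothetic navigation, arXiv:1910.07435.
\end{thebibliography}

\end{document}
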